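\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Forecastable networks and sharp conditions for goodness of fit tests in Cox-type interaction models}
\author{Claude}
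\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $L^2$-type test of whether the parameter of a Cox-type model for interactions on a dynamic network is constant in time. Its asymptotic normality was known under momentary-$m$-dependence, $\beta$-mixing and restrictions on hubs, for bandwidths $h$ somewhat larger than $a^{-1/2}$, where $a$ is the expected number of edges. We replace these spatial assumptions by two requirements: a few network averages can be forecast two bandwidths ahead with error $o(h^{1/2})$, and the variance stabilises. Both follow from covariance bounds. For a Wald version of the statistic, both hold under arbitrary dependence between the pairs if the covariates have bounded variation. We obtain asymptotic normality and a consistent bootstrap for $h=a^{-\gamma}$ and every $\gamma\in(0,1)$, and the local power for $\gamma<2/3$. Two examples show that the rate $o(h^{1/2})$ cannot be relaxed, and that the classical centring is in general valid only if $ah^{3/2}\to\infty$.
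\end{abstract}

\section{Introduction}
Records of who interacts with whom, and when, are commonly modelled by one counting process for each pair of actors (see e.g.\ Butts \cite{B08}, Perry and Wolfe \cite{PW13}, Krei{\ss}, Mammen and Polonik \cite{KMP19}). We have the following situation in mind. For each of the $r_n$ pairs $u$ of vertices of a network we observe on $[0,T]$ a counting process $N_u$, an edge indicator $C_u$ and a covariate vector $X_u$. The intensity of $N_u$ is $C_u(s)\exp(\theta(s)^TX_u(s))$. Edges and covariates may react to earlier events anywhere in the network, so different pairs are dependent.

To test whether $\theta$ is constant, Krei{\ss} \cite{K21} computes the $L^2$-distance between a local likelihood estimator with bandwidth $h$ and a parametric estimator. The main result of that paper, Theorem 3.1, says that this distance is asymptotically normal under the hypothesis. With $a$ denoting the expected number of edges, it requires $ah^2/(\log r_n)^3\to\infty$ and $h(\log r_n)^2\to0$. It also requires that dependence decays along a network distance, in the form of momentary-$m$-dependence, exponential $\beta$-mixing and restrictions on hubs.

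We show that no decay in space is needed. What matters is a property in time: the Fisher information of the whole network, and for small $h$ some higher derivatives of the likelihood, should be known a time $2h$ in advance up to a small error. This improves the theorem of \cite{K21} as follows.
\begin{enumerate}
\item \emph{Dependence.} For the statistic of \cite{K21}, a second order condition replaces $m$-dependence, mixing and the hub conditions (Corollary \ref{cor:K}). For a Wald version of the statistic, bounded variation of the covariates suffices, however strongly the pairs depend on each other (Corollary \ref{cor:wald}).
\item \emph{Bandwidth.} The range $h=a^{-\gamma}$, $\gamma<1/2$, grows to $\gamma<2/3$ with the original centring, and to $\gamma<1$ with a corrected one (Theorem \ref{thm:main}). For $\gamma\geq1$ a window contains only $O_P(1)$ events.
\item \emph{Calibration and power.} A bootstrap gives correct critical values in this whole range (Theorem \ref{thm:boot}). For $\gamma<2/3$ we also find the power against local alternatives.
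\item \emph{Sharpness.} Neither the accuracy which we ask of the forecasts nor the exponent $2/3$ can be improved (Section \ref{sec:sharp}).
\end{enumerate}
As in \cite{K21}, the covariates are bounded. We do not treat bandwidths for which $ah$ grows more slowly than every power of $a$.

The closest later work known to us is Krei{\ss}, Mammen and Polonik \cite{KMP21}, who test a parametric baseline intensity with a smoothed Nelson-Aalen estimator. That estimator is linear in the counting processes, and they allow small bandwidths and local alternatives. They keep momentary-$m$-dependence and hub restrictions, and they leave resampling open. Theorem \ref{thm:boot} provides a resampling scheme for the model of \cite{K21}. Chen et al.\ \cite{C25} test for time variation with a growing number of parameters and independent or conditionally independent pairs. Deschatre \cite{D18} studies an $L^2$-test for an intensity driven by an exogenous covariate.

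Several of our tools are classical. Statistics of this type go back to H\"ardle and Mammen \cite{HM93}, and the martingale treatment of integrated squared errors to Hall \cite{H84}. We use the Bartlett identities for martingales of Mykland \cite{M94}. Replacing a coefficient by a slightly earlier value is a standard device for high frequency data (cf.\ Jacod and Protter \cite{JP12}); here it takes the place of the leave-out technique of Mammen and Nielsen \cite{MN07} used in \cite{K21}. Our bootstrap holds an endogenous design fixed, as Neumann and Kreiss \cite{NK98} do in autoregression. The pivotal limit in Corollary \ref{cor:wald} is a Wilks phenomenon in the sense of Fan, Zhang and Zhang \cite{FZZ01}.

Section \ref{sec:dep} introduces forecasts and gives a central limit theorem for quadratic forms. Section \ref{sec:app} applies it to the test, and Section \ref{sec:sharp} contains the two counterexamples. All proofs are in the Appendix (Section \ref{sec:appendix}). Numbers of results and assumptions in \cite{K21} refer to its arXiv version.

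\section{Describing Dependence through Forecasts}
\label{sec:dep}

\subsection{Preliminaries and Notation}
Let $L_n$ be the set of directed or undirected pairs among $n$ vertices, and $r_n:=|L_n|$. Sums over $u$ run over $L_n$, and we mostly suppress the index $n$. We fix deterministic sequences $a=a_n\to\infty$ and $h=h_n\to0$ such that
$$\eta:=(ah)^{-1/2}\to0 .$$
The letter $c$ denotes non-random constants which do not depend on $n$ or on time, and $n$ is always taken large enough. Norms of vectors, matrices and tensors are Euclidean. For a process $g$ we write $\|g\|_\rho:=(\int_0^T\|g_t\|^\rho dt)^{1/\rho}$, which is a random variable. All processes are jointly measurable.

Let $\IT:=[\delta,T-\delta]$ for a fixed $\delta\in(0,T/2)$. Processes indexed by $\IT$ are extended by zero. The kernel $K\geq0$ is bounded and measurable, vanishes outside $(-1,1)$ and integrates to one. We put
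$$K_t(s):=K\Big(\frac{s-t}{h}\Big),\qquad K^{(4)}:=\int_0^2\Big(\int K(x)K(x+v)dx\Big)^2dv .$$

\noindent\textbf{Measurability}\\
\emph{For each $n$ there is a filtration $(\cF_t)_{t\in[0,T]}$, satisfying the usual conditions, for which $(N_u)_{u\in L_n}$ is a multivariate counting process with predictable intensities $\lambda_u$. In particular, no two components jump together. The processes $C_u\in\{0,1\}$ and $X_u\in\IR^q$ are predictable.}
\medskip

We write $M_u:=N_u-\int_0^\cdot\lambda_u(s)ds$, and we set $\cF_t:=\cF_0$ for $t<0$ and $\cF_t:=\cF_T$ for $t>T$. In Sections \ref{sec:bartlett} and \ref{sec:forecast} we assume that $\|X_u\|\leq c$ and $\sum_u\lambda_u\leq ca$.

\subsection{Local Integrals}
\label{sec:bartlett}
\begin{definition}
Let $l>0$ be fixed. A family of random vectors
$$\xi_t=\eta\sum_u\int_0^Tf_{t,u}(s)dM_u(s)\in\IR^d$$
is a \emph{local integral with lag $lh$} if the $f_{t,u}$ are predictable, bounded by $c$ and zero outside $(t-lh,t+ch]$. Its \emph{cumulants} are, for multi-indices $\alpha$ with $|\alpha|\geq2$,
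$$\kappa_{t,\alpha}:=\eta^{|\alpha|}\sum_u\int_0^Tf_{t,u}(s)^\alpha\lambda_u(s)ds=O(\eta^{|\alpha|-2}).$$
\end{definition}
These cumulants are random, and we write $\kappa_t^{(2)}$ for the matrix of those of order two. For any array $\kappa=(\kappa_\alpha)_{|\alpha|\geq2}$ put $\kappa(z):=\sum_\alpha\kappa_\alpha z^\alpha/\alpha!$. We define polynomials $H_\beta$, and a linear functional $\IE^\kappa$ on polynomials in $x$, by the formal series
$$e^{z^Tx-\kappa(z)}=\sum_\beta H_\beta(x,\kappa)\frac{z^\beta}{\beta!},\qquad e^{\kappa(z)}=\sum_\alpha\IE^\kappa[x^\alpha]\frac{z^\alpha}{\alpha!}.$$
Thus $H_0=1$, the $H_\beta$ of degree one are the entries of $x$, and those of degree two are the entries of $xx^T-\kappa^{(2)}$. Multiplying the two series shows that every polynomial $P$ satisfies
\begin{equation}
\label{eq:appell}
P(x)=\sum_\beta\frac{\IE^\kappa[\partial^\beta P]}{\beta!}H_\beta(x,\kappa).
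\end{equation}
The number $\IE^{\kappa_t}[P]$ is the expectation which $P(\xi_t)$ would have if the $f_{t,u}$ and $\lambda_u$ were frozen at their realised paths and the $N_u$ were independent Poisson processes. The following lemma is a form of the identities in \cite{M94}.

\begin{lemma}
\label{lem:bartlett}
Let $\xi$ be a local integral with lag $lh$. For every $p$, $\IE\|\xi_t\|^p$ is bounded uniformly in $n$ and $t$. For every $\beta\neq0$, $\IE(H_\beta(\xi_t,\kappa_t)\mid\cF_{t-lh})=0$.
\end{lemma}

\subsection{Forecastable Processes}
\label{sec:forecast}
\begin{definition}
Fix $\rho\in(1,\infty)$. A \emph{forecast with lag $\ell$} of a process $g$ is a process $\tilde g$ which is predictable for the delayed filtration $(\cF_{t-\ell})_t$. Its \emph{error} is $\|g-\tilde g\|_\rho$.
\end{definition}
If $g$ takes values in a fixed compact convex set, such as a ball of symmetric matrices, then projecting $\tilde g$ on this set does not increase the error. We always do so, and we let $\tilde g$ vanish outside $\IT$ if $g$ does. The next result is our only means of handling non-predictable integrands.

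\begin{proposition}
\label{prop:key}
Let $\xi$ be a local integral with lag $lh$ and let $\beta\neq0$. Let $\tilde g$ be a forecast with lag $lh$ of a real process $g$, and let $|\tilde g|\leq\gamma_n$ for non-random $\gamma_n$. Then
\begin{align*}
\IE\Big(\int_0^T\tilde g_tH_\beta(\xi_t,\kappa_t)dt\Big)^2&\leq c\gamma_n^2h,\\
\int_0^Tg_tH_\beta(\xi_t,\kappa_t)dt&=O_P(\gamma_nh^{1/2})+O_P(1)\,\|g-\tilde g\|_\rho .
\end{align*}
\end{proposition}

From now on, unless stated otherwise, $\xi_t$ is the local score and $\kappa_t$ denotes its cumulants. We put
\begin{equation}
\label{eq:xi}
\xi_t:=\eta\sum_u\int_0^TK_t(s)X_u(s)dM_u(s),\qquad J^\circ_s:=\frac1a\sum_uX_u(s)X_u(s)^T\lambda_u(s).
\end{equation}
For symmetric matrix processes $G$ on $\IT$ and $J$ on $[0,T]$ define
\begin{align*}
Q_n(G)&:=h^{-1/2}\int_\IT\big(\xi_t^TG_t\xi_t-\tr(G_t\kappa_t^{(2)})\big)dt,\\
\Gamma_G(r,s)&:=\frac1h\int_\IT K_t(r)K_t(s)G_tdt,\\
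\cB(G,J)&:=\frac4h\int_0^T\int_0^s\tr\big(\Gamma_G(r,s)J_r\Gamma_G(r,s)J_s\big)dr\,ds .
\end{align*}

\begin{lemma}
\label{lem:B}
If all arguments are bounded by $c$, then
$$|\cB(G,J)-\cB(G',J')|\leq c\,(\|G-G'\|_1+\|J-J'\|_1).$$
If moreover $g=G$ and $g=J$ satisfy
\begin{equation}
\label{eq:transl}
\int_{-2}^2\int_{\delta/2}^{T-\delta/2}\|g_{t+hv}-g_t\|\,dt\,dv=o_P(1),
\end{equation}
then $\cB(G,J)=4K^{(4)}\int_\IT\tr((G_tJ_t)^2)dt+o_P(1)$.
\end{lemma}

\begin{theorem}
\label{thm:quad}
Let $G$ be symmetric and bounded by $c$. Suppose that
\begin{enumerate}
\item $G$ has a forecast with lag $h$ and error $o_P(h^{1/2})$,
\item $J^\circ$ has a forecast with lag $2h$ and error $o_P(1)$,
\item $\cB(G,J^\circ)-\sigma_n^2=o_P(1)$ for $\cF_0$-measurable $\sigma_n^2\geq1/c$.
\end{enumerate}
Then $Q_n(G)/\sigma_n\overset{d}{\to}N(0,1)$.
\end{theorem}

\subsection{Examples}
We will need forecasts of network averages $g_s=a^{-1}\sum_uZ_u(s)$ with predictable $Z_u$ and $|Z_u|\leq c\,C_u$. Here are three ways to obtain lag $2h$ and error $o_P(h^{1/2})$.

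\begin{example}[Covariance bounds]
\label{ex:cov}
Take $\rho=2$ and $\tilde g_s=\IE g_s$. It suffices that $\int_0^T\operatorname{Var}(g_s)ds=o(h)$. Suppose the network is undirected and exchangeable, $\IP(C_u(s)=1)\leq cp_n$ and $a=r_np_n$. Counting pairs of pairs by their number of common vertices, as in \cite[Corollary 2.4]{K21}, gives
$$\operatorname{Var}(g_s)\leq c\Big(\frac1a+\frac{|\operatorname{Cov}(Z_{12}(s),Z_{23}(s))|}{np_n^2}+\frac{|\operatorname{Cov}(Z_{12}(s),Z_{34}(s))|}{p_n^2}\Big).$$
So it is enough that the two covariances are $o(np_n^2h)$ and $o(p_n^2h)$, uniformly in $s$.
\end{example}

\begin{example}[Bounded variation]
\label{ex:bv}
Suppose that $|g|\leq c$ with probability tending to one, and that its total variation on $[0,T]$ is $\operatorname{TV}(g)=O_P(h^{-\gamma})$ for some $\gamma\in[0,1/2)$. Take $\tilde g_s=g_{\max(s-2h,0)}$. Then $\|g-\tilde g\|_1\leq2h\operatorname{TV}(g)$. Hence, for $1<\rho<2(1-\gamma)$,
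$$\|g-\tilde g\|_\rho=O_P(h^{(1-\gamma)/\rho})=o_P(h^{1/2}).$$
No relation between different pairs enters, and $g$ need not obey a law of large numbers.
\end{example}

\begin{example}[Exogenous or delayed covariates]
If the paths of the $Z_u$ are $\cF_0$-measurable, or if they react to events only after a delay of $2h$, then $g$ is its own forecast, however rough it is.
\end{example}

\section{Application}
\label{sec:app}
We consider the model
\begin{equation}
\label{eq:model}
\lambda_u(s)=C_u(s)\exp\big((\theta_0+\nu_n\Delta_n(s))^TX_u(s)\big),\qquad\nu_n:=a^{-1/2}h^{-1/4},
\end{equation}
where $\Delta_n$ is deterministic. The hypothesis $\mathrm{H}_0$ is $\Delta_n\equiv0$. Let $\hat\theta(t)$ be a measurable maximiser, over the closure of the parameter set $\Theta$, of the local likelihood
$$\ell(\theta;t):=\frac1h\sum_u\int_0^TK_t(s)\big(\theta^TX_u(s)dN_u(s)-C_u(s)e^{\theta^TX_u(s)}ds\big).$$
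Let $\bar\theta$ be a parametric estimator and let $W_t$ be symmetric weight matrices, which may be random. The test statistic is
$$T_n:=\int_\IT(\hat\theta(t)-\bar\theta)^TW_t(\hat\theta(t)-\bar\theta)dt .$$

The centring and the variance are built from the tensors
$$J^{(j)}_s(\theta):=\frac1a\sum_uC_u(s)X_u(s)^{\otimes j}e^{\theta^TX_u(s)},\qquad\bar J^{(j)}_t(\theta):=\frac1h\int_0^TK_t(s)J^{(j)}_s(\theta)ds .$$
We omit the superscript if $j=2$, and the argument if $\theta=\theta_0$. The objects in the next paragraph depend on $\theta$ as well, with $W$ held fixed.

Let $\Psi_t$ be the local inverse at $0$ of
$$F_t(y):=\bar J_t^{(1)}(\theta+y)-\bar J_t^{(1)}(\theta)=\sum_{i\geq1}\frac1{i!}\bar J_t^{(i+1)}(\theta)[y,\dots,y].$$
Let $P_{t,j}$ be the homogeneous part of degree $j$ in the Taylor series of $\Psi_t(x)^TW_t\Psi_t(x)$. Comparing coefficients in $F_t(\Psi_t(x))=x$ shows that the coefficients of $P_{t,j}$ are universal polynomials in the entries of $W_t$, $\bar J_t(\theta)^{-1}$ and $\bar J_t^{(3)}(\theta),\dots,\bar J_t^{(j)}(\theta)$. In particular,
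$$P_{t,2}(x)=x^TG_t(\theta)x,\qquad G_t(\theta):=\bar J_t(\theta)^{-1}W_t\bar J_t(\theta)^{-1}.$$
Let $\kappa_t(\theta)$ be the array whose entries of order $j$ are those of $\eta^{j-2}h^{-1}\int K_t(s)^jJ_s^{(j)}(\theta)ds$. Under $\mathrm{H}_0$, $\kappa_t(\theta_0)$ is the array $\kappa_t$ of cumulants of $\xi_t$. With the integer $k$ from (A2) below, define
\begin{align*}
\mu_n(\theta)&:=\sum_{j=2}^k\eta^{j-2}\int_\IT\IE^{\kappa_t(\theta)}[P_{t,j}]dt,\\
A_n(\theta)&:=\int_\IT\tr\big(G_t(\theta)\kappa^{(2)}_t(\theta)\big)dt,\qquad B_n(\theta):=\cB(G(\theta),J(\theta)).
\end{align*}
So $A_n$ is the first term of $\mu_n$. Finally, put $e_n:=(\bar\theta-\theta_0)/\nu_n$ and
$$d^0_t:=\frac1h\int_0^TK_t(s)J_s\Delta_n(s)ds,\qquad D_n:=\int_\IT(\bar J_t^{-1}d_t^0-e_n)^TW_t(\bar J_t^{-1}d_t^0-e_n)dt .$$

\begin{theorem}
\label{thm:main}
Suppose that (A1)--(A4), (F1) and (F2) below hold. Then
$$\frac{ah^{1/2}T_n-h^{-1/2}\mu_n(\theta_0)-D_n}{\sqrt{B_n(\theta_0)}}\overset{d}{\to}N(0,1).$$
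Moreover:
\begin{enumerate}
\item $D_n=o_P(1)$ in case (a) of (A4), that is, under $\mathrm{H}_0$;
\item $\theta_0$ may be replaced by $\bar\theta$ in $\mu_n$ and $B_n$;
\item if $k\leq3$, then $\mu_n$ may be replaced by $A_n$.
\end{enumerate}
\end{theorem}

The higher terms of $\mu_n$ need not be computed in practice. Given the data, draw independent Poisson processes $N_u^*$ with intensities $C_u(s)\exp(\bar\theta^TX_u(s))$. Compute $\hat\theta^*(t)$ from $N_u^*$ and the observed $C_u$ and $X_u$, and let
$$T_n^*:=\int_\IT(\hat\theta^*(t)-\bar\theta)^TW_t(\hat\theta^*(t)-\bar\theta)dt .$$
For a level $\alpha\in(0,1)$ let $t_\alpha^*$ be the conditional $(1-\alpha)$-quantile of $T_n^*$. Let $\Phi$ be the standard normal distribution function and $z_\alpha:=\Phi^{-1}(1-\alpha)$.

\begin{theorem}
\label{thm:boot}
Under the assumptions of Theorem \ref{thm:main}, $\IP(T_n>t^*_\alpha)\to\alpha$ in case (a) of (A4). In case (b), if $D_n/\sqrt{B_n(\theta_0)}$ converges in probability to a constant $D$, then $\IP(T_n>t_\alpha^*)\to\Phi(D-z_\alpha)$.
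\end{theorem}

This test needs neither $k$ nor a model for the evolution of the network. We now list the assumptions and comment on them.
\medskip

\noindent\textbf{(A1) Boundedness}\\
\emph{The set $\Theta\subseteq\IR^q$ is open and bounded, and $\theta_0$, which may depend on $n$, lies in a fixed compact subset of $\Theta$. The $X_u$ and $\Delta_n$ are bounded by a constant.}
\medskip

\noindent\textbf{(A2) Bandwidth}\\
\emph{We have $h\to0$ and $ah^{k/(k-1)}\to\infty$ for some integer $k\geq2$.}
\medskip

The second condition says that $\eta^{k-1}=o(h^{1/2})$. The bandwidths of \cite{K21} satisfy it with $k=2$, and $k=3$ corresponds to $ah^{3/2}\to\infty$. For $h=a^{-\gamma}$ with $\gamma<1$, any $k>1/(1-\gamma)$ will do.
\medskip

\noindent\textbf{(A3) Size and Information}\\
\emph{There are constants $\underline c,\bar c>0$ such that, with probability tending to one,}
$$\sup_{s\in[0,T]}\sum_uC_u(s)\leq\bar ca,\qquad\sup_{t\in\IT}\|W_t\|\leq\bar c,\qquad\inf_{t\in\IT}\lambda_{\min}(\bar J_t)\geq\underline c .$$

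\noindent\textbf{(A4) Parametric Estimator}\\
\emph{Either (a) $\Delta_n\equiv0$ and $\bar\theta-\theta_0=O_P(a^{-1/2})$, or (b) $k\leq3$ and $\bar\theta-\theta_0=O_P(\nu_n)$.}
\medskip

Assumption (A3) fixes the order of the network size and of the information, but neither has to converge. The rates in (A4) hold for the maximum likelihood estimator under (A1) and (A3), see Remark \ref{rem:mle}.
\medskip

\noindent\textbf{(F1) Forecastability}\\
\emph{For some $\rho>1$, $W$ has a forecast with lag $h$ and error $o_P(h^{1/2})$. For the same $\rho$ and $j=2,\dots,k$, $J^{(j)}$ has a forecast with lag $2h$ and error $o_P(h^{1/2}\eta^{2-j})$.}
\medskip

\noindent\textbf{(F2) Stable Variance}\\
\emph{There are $\cF_0$-measurable $\sigma_n^2\geq\underline c$ with $B_n(\theta_0)-\sigma_n^2=o_P(1)$.}
\medskip

These two are the only restrictions on the dependence. If $ah^2\to\infty$, we may take $k=2$, and (F1) concerns only the weight and the information matrix. The demands on the higher tensors become weaker as $j$ grows. We verify (F1) and (F2) in two situations. In both, $w\geq0$ is a continuous function with support in $\IT$ and $w\not\equiv0$.

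The first is the setting of \cite{K21}. Suppose that
$$p_n(s):=\IP(C_u(s)=1),\qquad\Sigma_s:=\IE\big(X_u(s)X_u(s)^Te^{\theta_0^TX_u(s)}\mid C_u(s)=1\big)$$
do not depend on $u$, and that $\Sigma$ does not depend on $n$. Put $p_n:=\inf_sp_n(s)$, $\bar p_n(t):=h^{-1}\int K_t(s)p_n(s)ds$, $a:=r_np_n$ and $W_t:=w(t)\bar p_n(t)p_n^{-1}I$. Then $aT_n=r_nT_n^\dagger$, where the statistic, centring and variance of \cite{K21} are
\begin{align*}
T_n^\dagger&:=\int_\IT\|\hat\theta(t)-\bar\theta\|^2\bar p_n(t)w(t)dt,\\
A_n^\dagger&:=\frac1{r_nh}\sum_u\int_0^T\int_\IT K_t(s)^2X_u(s)^T\Sigma_t^{-2}X_u(s)\frac{w(t)}{\bar p_n(t)}dt\,dN_u(s),\\
B^\dagger&:=4K^{(4)}\int_\IT\tr(\Sigma_t^{-2})w(t)^2dt .
\end{align*}

\begin{corollary}
\label{cor:K}
In this setting let $\sup_sp_n(s)\leq cp_n$, and let $\Sigma$ be positive definite and Lipschitz continuous. Assume (A1), (A2), (A4a), the first bound in (A3), and
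\begin{equation}
\label{eq:SO}
\int_0^T\|J_s^{(j)}-\IE J_s^{(j)}\|^2ds=o_P\big(h(ah)^{j-2}\big),\qquad j=2,\dots,k .
\end{equation}
Then (A3), (F1) and (F2) hold, with non-random $\sigma_n^2$, so Theorems \ref{thm:main} and \ref{thm:boot} apply. If $k\leq3$, then
$$\sigma_n^{-1}\big(r_nh^{1/2}T_n^\dagger-h^{-1/2}A_n^\dagger\big)\overset{d}{\to}N(0,1).$$
If $g_t=p_n(t)/p_n$ satisfies \eqref{eq:transl}, then $\sigma_n^2\to B^\dagger$.
\end{corollary}

\begin{remark}
For the bandwidths of \cite{K21}, condition \eqref{eq:SO} is needed for $j=2$ only. It follows from the covariance bounds in Example \ref{ex:cov}. In \cite{K21} the mixing assumption (D3) is used, through Lemma 2.16, to bound $J_s-\IE J_s$ by a multiple of $(\log a/a)^{1/2}$ outside events of polynomially small probability, which is more than \eqref{eq:SO} asks for. The first bound in (A3) is part of Assumption (AD) there. Assumptions (D1), (D2), (H1), (H2), (AC) and the rest of (AD) are not needed.

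Condition \eqref{eq:transl} for $p_n(\cdot)/p_n$ is not listed in \cite{K21}. However, the last step of the proof of Lemma 5.2 there replaces $p_n(s)/\bar p_n(t)$ by one, which requires a condition of this kind. Without it, our statement holds with the variance $\sigma_n^2$.
\end{remark}

In the second situation we weight by the observed information, $W_t:=w(t)\bar J_t(\bar\theta)$. Then
$$aT_n=\int_\IT w(t)(\hat\theta(t)-\bar\theta)^T\big[-\partial_\theta^2\ell(\bar\theta;t)\big](\hat\theta(t)-\bar\theta)dt$$
is an integrated Wald statistic, which does not involve $a$.

\begin{corollary}
\label{cor:wald}
For this weight assume (A1)--(A4) and
$$\frac1a\sum_u\operatorname{TV}(C_uX_u)=O_P(h^{-\gamma})\quad\text{for some }\gamma\in[0,1/2).$$
Then (F1) and (F2) hold, so Theorems \ref{thm:main} and \ref{thm:boot} apply. Under (A4a) with $k\leq3$,
$$h^{1/2}\Big(aT_n-\frac qh\int K^2\int w\Big)\overset{d}{\to}N\Big(0,\,4qK^{(4)}\int w^2\Big).$$
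\end{corollary}

For instance, every covariate may be a Lipschitz function of the global event count $a^{-1}\sum_vN_v(s-)$, and all covariates may switch together at a bounded number of stopping times. Then each pair reacts instantly to every other pair.

\section{Two Illustrations of Sharpness}
\label{sec:sharp}
In this section $q=1$, $X_u\equiv1$, $\theta_0=0$, $\Delta_n\equiv0$, $a=r_n$ and $W_t=w(t)$. The kernel is $K(x)=\frac34(1-x^2)_+$, and $\bar\theta$ is the maximum likelihood estimator. We write $B:=4K^{(4)}\int w^2$.

The first example shows that the original centring needs $ah^{3/2}\to\infty$, even for independent pairs.

\begin{proposition}
\label{prop:bw}
Let $C_u\equiv1$, so that the $N_u$ are independent Poisson processes. Suppose that (A2) holds and $ah^{3/2}\to b\in[0,\infty)$. If $b>0$, then
$$r_nh^{1/2}T_n^\dagger-h^{-1/2}A_n^\dagger\overset{d}{\to}N\Big(\frac{423}{700\,b}\int w,\,B\Big).$$
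If $b=0$, the left hand side tends to infinity in probability.
\end{proposition}

The second example shows that $o_P$ cannot be replaced by $O_P$ in (F1). Put
$$\zeta_s:=\eta\sum_u\big(M_u(s-h)-M_u(s-2h)\big),\qquad\psi(z):=\min(z^2,h^{-1/4}),$$
with $M_u=0$ at negative times. Enumerate the pairs, and let exactly the first $\lceil a(1-h^{1/2}\psi(\zeta_s))\rceil$ of them be active at time $s$. Because of the delay $h$, this defines the processes recursively on successive intervals of length $h$.

\begin{proposition}
\label{prop:feedback}
In this network let $ah^2\to\infty$ and $k=2$. Then (A1)--(A4) and (F2) hold, and (F1) holds with $O_P(h^{1/2})$ in place of $o_P(h^{1/2})$. With $\varrho(v):=\int_{v-2}^{v-1}K(x)dx$,
$$ah^{1/2}T_n-h^{-1/2}\mu_n(\theta_0)\overset{d}{\to}N\Big(4\int w\int K\varrho^2,\,B\Big).$$
The mean is positive, and the asymptotic level of the bootstrap test exceeds $\alpha$.
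\end{proposition}

\section{Appendix}
\label{sec:appendix}

\subsection{Proofs of Section \ref{sec:dep}}

\begin{proof}[Proof of Lemma \ref{lem:bartlett}]
Fix $t$ and let $\xi_t(s)$ be the integral defining $\xi_t$, taken up to time $s$. For $z\in\IR^d$ put
$$\Lambda_s(z):=\sum_u\int_0^s\big(e^{\eta z^Tf_{t,u}}-1-\eta z^Tf_{t,u}\big)\lambda_u\,dr,\qquad\mathcal{E}_s(z):=e^{z^T\xi_t(s)-\Lambda_s(z)} .$$
Since $\eta\leq1$ and $\eta^2ah=1$, we have $0\leq\Lambda_s(z)\leq c\|z\|^2e^{c\|z\|}=:\bar\Lambda(z)$. By Lemma \ref{lem:DD}, $\mathcal{E}(z)$ is a non-negative local martingale. Hence $\IE\,\mathcal{E}_\tau(z)\leq1$ for all stopping times $\tau\leq T$, and $\IE e^{z^T\xi_t}\leq e^{\bar\Lambda(z)}$. This gives the moment bounds.

Moreover, $\mathcal{E}_\tau(z)^2\leq e^{\bar\Lambda(2z)}\mathcal{E}_\tau(2z)$, so $\mathcal{E}(z)$ is a true martingale. It equals one up to time $t-lh$, and $\Lambda_T(z)=\kappa_t(z)$. Thus
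$$\IE\big(e^{z^T\xi_t-\kappa_t(z)}\mid\cF_{t-lh}\big)=1 .$$
The derivatives of $\kappa_t(z)$ are locally bounded by constants, and $\xi_t$ has exponential moments. We may therefore apply $\partial_z^\beta$ at $z=0$ under the conditional expectation, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $H_t:=H_\beta(\xi_t,\kappa_t)$. By Lemma \ref{lem:bartlett}, all moments of $H_t$ are bounded and $\IE(\tilde g_tH_t\mid\cF_{t-lh})=0$. Also, $\tilde g_tH_t$ is $\cF_{t+ch}$-measurable. So $\tilde g_tH_t$ and $\tilde g_{t'}H_{t'}$ are orthogonal if $|t-t'|\geq(l+c)h$, which proves the first bound.

Let $\rho'<\infty$ be conjugate to $\rho$. H\"older's inequality, applied path by path, gives $|\int(g_t-\tilde g_t)H_tdt|\leq\|g-\tilde g\|_\rho\|H\|_{\rho'}$. Since $\|H\|_{\rho'}=O_P(1)$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:B}]
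We have $\Gamma_G(r,s)=0$ unless $|r-s|<2h$ and $s\in[\delta/2,T-\delta/2]$. Substituting $r=s-hv$ and $t=s-hx$ gives
$$\cB(G,J)=4\int_0^2\int_{\delta/2}^{T-\delta/2}\tr(\Gamma J_{s-hv}\Gamma J_s)\,ds\,dv,\qquad\Gamma=\int K(x)K(x-v)G_{s-hx}dx .$$
The first claim follows by exchanging one factor at a time. Under \eqref{eq:transl}, replacing $G_{s-hx}$ by $G_s$ and $J_{s-hv}$ by $J_s$ costs $o_P(1)$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
By Proposition \ref{prop:key} with $|\beta|=2$, or rather by the H\"older bound in its proof, $Q_n(G)-Q_n(\tilde G)=o_P(1)$. By Lemma \ref{lem:B}, $\cB(G,J^\circ)-\cB(\tilde G,J^\circ)=o_P(1)$. So we may assume that $G=\tilde G$ is predictable for $(\cF_{t-h})_t$. As $K_t(r)=0$ for $r\leq t-h$, the process $r\mapsto K_t(r)G_t$ is then predictable, jointly measurably in $t$. Hence so is $r\mapsto\Gamma(r,s):=\Gamma_G(r,s)$ for each $s$.

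All integrals against $M_u$ are path-wise Stieltjes integrals. We split the double integral $\xi_t^TG_t\xi_t$ into its diagonal and two equal off-diagonal parts. As there are no common jumps, the diagonal is
\begin{equation}
\label{eq:diag}
\eta^2\sum_u\int_0^TK_t^2X_u^TG_tX_u\,dN_u=\tr\big(G_t(\kappa_t^{(2)}+\eta\xi_t')\big),
\end{equation}
where $\xi_t':=\eta\sum_u\int K_t^2X_uX_u^TdM_u$ is a local integral with lag $h$. Proposition \ref{prop:key} gives $h^{-1/2}\eta\int\tr(G_t\xi'_t)dt=O_P(\eta)$. By Fubini's theorem we obtain $Q_n(G)=\mathcal{M}+O_P(\eta)$, where
$$\mathcal{M}:=a^{-1/2}\sum_u\int_0^TY_s^TX_u(s)dM_u(s),\qquad Y_s:=2\eta\sum_u\int_0^{s-}\Gamma(r,s)X_u(r)dM_u(r).$$

The process $Y$ is predictable, because $Y_s=2h^{-1}\int K_t(s)G_t\xi_t(s-)dt$. As a family indexed by $s$, it is also a local integral with lag $2h$, with second cumulants
$$\kappa_s^Y=\frac4h\int_0^s\Gamma(r,s)J_r^\circ\Gamma(r,s)dr .$$
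So $\mathcal{M}$ is the terminal value of a square integrable martingale with predictable variation
$$\int_0^TY_s^TJ_s^\circ Y_s\,ds=\cB(G,J^\circ)+\int_0^T\tr\big(J_s^\circ(Y_sY_s^T-\kappa_s^Y)\big)ds .$$
The last integral is $o_P(1)$ by Proposition \ref{prop:key}, applied to $Y$ with $|\beta|=2$ and with the forecast of $J^\circ$. Finally, by Lemma \ref{lem:bartlett},
$$\sum_u\int_0^T|a^{-1/2}Y_s^TX_u(s)|^4\lambda_u(s)ds\leq\frac ca\int_0^T\|Y_s\|^4ds=O_P(a^{-1}).$$
This implies the Lindeberg condition, and Theorem \ref{thm:Reb} applies to $\mathcal{M}/\sigma_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We begin with some reductions. Let $\Omega_n$ be the event in (A3). Multiply $C_u(s)$ and $dN_u(s)$ by the predictable indicator of $\{\sum_vC_v(s)\leq\bar ca\}$, and project $W_t$ on the ball of radius $\bar c$. The new processes again follow \eqref{eq:model}, and nothing changes on $\Omega_n$. We may thus assume that the first two bounds in (A3) hold everywhere, so that Section \ref{sec:dep} applies.

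For a symmetric matrix $A$, let $\iota(A)$ be the inverse of the point nearest to $A$ in the closed convex set $\{A':A'\succeq\underline cI\}$. The map $\iota$ is bounded and Lipschitz continuous. We read $\bar J_t^{-1}$ as $\iota(\bar J_t)$, which again changes nothing on $\Omega_n$.

Put $\nu_n':=\nu_n\sup_s\|\Delta_n(s)\|$ and note that $\nu_n=\eta h^{1/4}$. In case (a) of (A4), $e_n=O_P(h^{1/4})$. In case (b), $e_n=O_P(1)$ and $\eta=o(h^{1/4})$. In both cases, therefore,
\begin{equation}
\label{eq:rates}
\nu_n'=o(h^{1/2}),\qquad\bar\theta-\theta_0=o_P(h^{1/2}),\qquad\|e_n\|(h^{1/4}+\eta h^{-1/4})=o_P(1).
\end{equation}
By Taylor's theorem, the normalised score is
\begin{equation}
\label{eq:score}
x_t:=a^{-1}\partial_\theta\ell(\theta_0;t)=\eta(\xi_t+h^{1/4}d_t),\qquad d_t=d_t^0+O(\nu_n').
\end{equation}
Likewise $J^\circ_s=J_s+O(\nu_n')$ and $\kappa_{t,\alpha}=\kappa_{t,\alpha}(\theta_0)+O(\nu_n')$, uniformly in time. By Lemma \ref{lem:bartlett}, $\int_\IT\|x_t\|^pdt=O_P(\eta^p)$ for every $p$.

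The first lemma is a deterministic expansion which holds for all values of the score. This is why we need no uniform control of $\hat\theta$.

\begin{lemma}
\label{lem:expansion}
On $\Omega_n$, for all $t\in\IT$, the vector $y_t:=\hat\theta(t)-\theta_0$ satisfies
$$\|y_t\|\leq c\|x_t\|,\qquad\|y_t-\bar J_t^{-1}x_t\|\leq c\|x_t\|^2,\qquad\Big|y_t^TW_ty_t-\sum_{j=2}^kP_{t,j}(x_t)\Big|\leq c\|x_t\|^{k+1}.$$
\end{lemma}
\begin{proof}
We have $a^{-1}\partial_\theta\ell(\theta_0+y;t)=x_t-F_t(y)$ and $F_t'(y)=\bar J_t(\theta_0+y)\succ0$ for all $y$. So $\ell(\cdot\,;t)$ is strictly concave. Moreover $F_t(0)=0$, $F_t'(0)\succeq\underline cI$, and each derivative of $F_t$ is bounded by a constant on the unit ball.

The radii in the inverse function theorem depend only on these bounds. Hence there is a constant $\epsilon>0$ such that, for $\|x\|\leq\epsilon$, $\Psi_t(x)$ is defined, its derivatives up to order $k+1$ are bounded by $c$, and $\theta_0+\Psi_t(x)\in\Theta$. If $\|x_t\|\leq\epsilon$, concavity gives $y_t=\Psi_t(x_t)$, and the three bounds are Taylor's theorem. If $\|x_t\|>\epsilon$, they hold because $y_t$, $W_t$, $\bar J_t^{-1}$ and the coefficients of the $P_{t,j}$ are bounded.
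\end{proof}

\begin{remark}
\label{rem:mle}
The same argument applies to the global likelihood. Its normalised information is $\int_0^TJ_sds\succeq\int_\IT\bar J_tdt\succeq\underline c(T-2\delta)I$, and its normalised score at $\theta_0$ is $a^{-1}\sum_u\int X_udM_u+O(\nu_n')$. So its maximiser over the closure of $\Theta$ satisfies $\bar\theta-\theta_0=O_P(a^{-1/2}+\nu_n')$.
\end{remark}

For $2\leq j\leq k$, we say that a process $g$ on $\IT$ has \emph{order $j$} if, up to a uniform error $O(\nu_n')$, it is a fixed polynomial in $\eta$ and in the entries of
$$W_t,\qquad\iota(\bar J_t),\qquad d_t^0,\qquad\frac1h\int_0^TK_t(s)^mJ_s^{(i)}ds\quad(2\leq i\leq j,\ m\geq1).$$

\begin{lemma}
\label{lem:order}
A process $g$ of order $j$ has a forecast $\tilde g$ with lag $h$ such that $|\tilde g|\leq c$ and $\eta^{j-2}\|g-\tilde g\|_\rho=o_P(h^{1/2})$.
\end{lemma}
\begin{proof}
Replace $W$ and the $J^{(i)}$ by their bounded forecasts in the polynomial. The window of $K_t$ ends at $t+h$, so averaging a forecast with lag $2h$ over it gives a forecast with lag $h$. The polynomial and $\iota$ are Lipschitz continuous on bounded sets. Young's convolution inequality and $\eta^{j-2}\leq\eta^{i-2}$ give
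$$\eta^{j-2}\|g-\tilde g\|_\rho\leq c\Big(\nu_n'+\|W-\tilde W\|_\rho+\sum_{i=2}^j\eta^{i-2}\|J^{(i)}-\tilde J^{(i)}\|_\rho\Big).$$
This is $o_P(h^{1/2})$ by (F1) and \eqref{eq:rates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All integrals in $t$ are over $\IT$.

\emph{Step 1: the parametric estimator.} Since $ah^{1/2}=\nu_n^{-2}$,
$$ah^{1/2}T_n=\nu_n^{-2}\int y_t^TW_ty_t\,dt-2\nu_n^{-1}e_n^T\int W_ty_t\,dt+e_n^T\int W_t\,dt\;e_n .$$
The entries of $W_t\bar J_t^{-1}$ have order $2$. By Lemma \ref{lem:order} and Proposition \ref{prop:key}, $\int W_t\bar J_t^{-1}\xi_tdt=O_P(h^{1/2})$. Lemma \ref{lem:expansion} and \eqref{eq:score} then yield
$$\nu_n^{-1}\int W_ty_t\,dt=\int W_t\bar J_t^{-1}d_t\,dt+O_P(h^{1/4}+\eta h^{-1/4}).$$
By \eqref{eq:rates}, the remainder is $o_P(1)$ after multiplication by $e_n^T$.

\emph{Step 2: expansion and drift.} By Lemma \ref{lem:expansion} and homogeneity,
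$$\nu_n^{-2}\int y_t^TW_ty_t\,dt=h^{-1/2}\sum_{j=2}^k\eta^{j-2}\int P_{t,j}(\xi_t+h^{1/4}d_t)dt+O_P(h^{-1/2}\eta^{k-1}).$$
The remainder is $o_P(1)$ by (A2). In case (a), $d_t=0$. In case (b) only $j=2,3$ occur. Removing $d_t$ from the term $j=3$ costs $O_P(\eta h^{-1/4})=o_P(1)$. In the term $j=2$, the drift contributes
$$2h^{-1/4}\int d_t^TG_t\xi_t\,dt+\int d_t^TG_td_t\,dt=O_P(h^{1/4})+\int d_t^TG_td_t\,dt,$$
because the entries of $G_td_t$ have order $2$. We add the terms from Step 1, complete the square and replace $d_t$ by $d_t^0$. In both cases this gives
\begin{equation}
\label{eq:reduced}
ah^{1/2}T_n=h^{-1/2}\sum_{j=2}^k\eta^{j-2}\int P_{t,j}(\xi_t)dt+D_n+o_P(1).
\end{equation}

\emph{Step 3: the Bartlett expansion.} By \eqref{eq:appell},
$$P_{t,j}(\xi_t)=\IE^{\kappa_t}[P_{t,j}]+\sum_{1\leq|\beta|\leq j}g_{t,j,\beta}H_\beta(\xi_t,\kappa_t),\qquad g_{t,j,\beta}:=\frac{\IE^{\kappa_t}[\partial^\beta P_{t,j}]}{\beta!}.$$
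The coefficients $g_{t,j,\beta}$ have order $j$, since they involve only tensors and cumulants of order at most $j$. For $j\geq3$, Lemma \ref{lem:order} and Proposition \ref{prop:key}, applied to $\eta^{j-2}g_{t,j,\beta}$, give
$$h^{-1/2}\eta^{j-2}\int g_{t,j,\beta}H_\beta(\xi_t,\kappa_t)dt=O_P(\eta^{j-2})+o_P(1)=o_P(1).$$
For $j=2$, the terms with $\beta\neq0$ contribute exactly $Q_n(G)$ to \eqref{eq:reduced}. The constant terms contribute $h^{-1/2}(\mu_n(\theta_0)+O(\nu_n'))$. Hence
$$ah^{1/2}T_n-h^{-1/2}\mu_n(\theta_0)-D_n=Q_n(G)+o_P(1).$$
The entries of $G$ have order $2$, and $J^\circ=J+O(\nu'_n)$. So the three conditions of Theorem \ref{thm:quad} follow from Lemma \ref{lem:order}, (F1), Lemma \ref{lem:B} and (F2). This proves the convergence.

\emph{Step 4: the remaining statements.} In case (a), $d^0=0$ and $e_n=o_P(1)$, so $D_n=o_P(1)$. On $\Omega_n$, the functions $\mu_n$, $A_n$ and $B_n$ are Lipschitz continuous with constant $c$ on a ball of fixed radius around $\theta_0$. So statement 2 follows from \eqref{eq:rates}. If $k=2$, then $\mu_n=A_n$. If $k=3$, we use $\IE^\kappa[x^\alpha]=\kappa_\alpha$ for $|\alpha|=3$, and that these cumulants are $O(\eta)$. Hence $\mu_n-A_n=O(\eta^2)=o(h^{1/2})$.
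\end{proof}

\subsection{Further Proofs}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
By (A3), (A4) and (F2) there are events $E_n$ with $\IP(E_n)\to1$ on which the following hold: the bounds in (A3), with $\bar\theta$ and $\underline c/2$ in place of $\theta_0$ and $\underline c$; the bound $B_n(\bar\theta)\geq\underline c/2$; and $\bar\theta$ lies in a fixed compact subset of $\Theta$.

Fix any sequence of outcomes $\omega_n\in E_n$. The bootstrap model is then an instance of \eqref{eq:model} under $\mathrm{H}_0$, with deterministic $C_u$, $X_u$ and $W$. Its true parameter is $\bar\theta(\omega_n)$, and its parametric estimator is exact. Condition (F1) holds with error zero, and (F2) holds with $\sigma_n^2=B_n(\bar\theta)$. By Theorem \ref{thm:main}, the conditional law of $(ah^{1/2}T_n^*-h^{-1/2}\mu_n(\bar\theta))/\sqrt{B_n(\bar\theta)}$ converges to $N(0,1)$.

As the $\omega_n$ were arbitrary, the convergence of the distribution functions is uniform on $E_n$. Therefore
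\begin{equation}
\label{eq:quantile}
\frac{ah^{1/2}t_\alpha^*-h^{-1/2}\mu_n(\bar\theta)}{\sqrt{B_n(\bar\theta)}}\overset{\IP}{\to}z_\alpha .
\end{equation}
Both claims now follow from Theorem \ref{thm:main}. Note that (F1) for the original data was not used for \eqref{eq:quantile}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
Condition (F1) holds with $\rho=2$, $\tilde W=W$ and $\tilde J^{(j)}=\IE J^{(j)}$. Put $\pi_t:=\bar p_n(t)/p_n\in[1,c]$. Since $\IE J_s=p_n(s)p_n^{-1}\Sigma_s$, we have $\IE\bar J_t=\pi_t\Sigma_t+O(h)$. By the Cauchy-Schwarz inequality,
$$\sup_{t\in\IT}\|\bar J_t-\IE\bar J_t\|\leq ch^{-1/2}\|J-\IE J\|_2=o_P(1).$$
This gives (A3). With $G_t^\dagger:=w(t)\pi_t^{-1}\Sigma_t^{-2}$, Young's inequality gives $\|G-G^\dagger\|_2=o_P(h^{1/2})$.

By Lemma \ref{lem:B}, $B_n(\theta_0)-\sigma_n^2=o_P(1)$ for $\sigma_n^2:=\cB(G^\dagger,\IE J)$. As $G_t^\dagger\succeq w(t)I/c$ and $\IE J_s\succeq I/c$, we have $\sigma_n^2\geq\cB(wI,I)/c$. The right hand side has a positive limit by Lemma \ref{lem:B}, so (F2) holds.

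By the identity \eqref{eq:diag} and Proposition \ref{prop:key}, for every $k$,
\begin{equation}
\label{eq:Adagger}
A_n^\dagger=\int_\IT\tr\big(G_t^\dagger(\kappa_t^{(2)}+\eta\xi_t')\big)dt=A_n(\theta_0)+o_P(h^{1/2}).
\end{equation}
So the limit theorem follows from statement 3 of Theorem \ref{thm:main}. Finally, under \eqref{eq:transl} we may replace $\pi_t$ by $p_n(t)/p_n$ in $G^\dagger$, by the first part of Lemma \ref{lem:B}. The second part then gives $\sigma_n^2\to B^\dagger$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wald}]
For $j\geq1$, the summand $C_uX_u^{\otimes j}e^{\theta_0^TX_u}$ is a Lipschitz function of $C_uX_u$. Hence $\operatorname{TV}(J^{(j)})=O_P(h^{-\gamma})$, and Example \ref{ex:bv} provides the forecasts of the $J^{(j)}$. By \eqref{eq:rates}, $W_t=w(t)\bar J_t+o_P(h^{1/2})$ uniformly in $t$. So $w(t)h^{-1}\int K_t(s)\tilde J_sds$ is a suitable forecast of $W$, and (F1) holds.

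Next, $G_t=w(t)\bar J_t^{-1}+o_P(h^{1/2})$ uniformly. Uniformly in $|v|\leq2$,
$$\int_{\delta/2}^{T-\delta/2}\|J_{t+hv}-J_t\|dt\leq2h\operatorname{TV}(J)=o_P(h^{1/2}).$$
Thus $J$ and $w\,\iota(\bar J)$ satisfy \eqref{eq:transl}. Moreover, the $L^1(\IT)$-norms of $\bar J_t-J_t$ and of $\kappa_t^{(2)}(\theta_0)-J_t\int K^2$ are $o_P(h^{1/2})$. Lemma \ref{lem:B} gives $B_n(\theta_0)\to4qK^{(4)}\int w^2$ in probability, which is (F2). Also $A_n(\theta_0)=q\int K^2\int w+o_P(h^{1/2})$, and the last claim follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bw}]
Here $J^{(j)}\equiv1$, so Corollary \ref{cor:K} applies for every $k$ which satisfies (A2). We take $k\geq4$. We have $F_t(y)=e^y-1$, and so
$$\Psi_t(x)^2=\log^2(1+x)=x^2-x^3+\tfrac{11}{12}x^4-\dots$$
The cumulant of order $j$ is $\eta^{j-2}\int K^j$. The third, fourth and fifth moments are therefore $\eta\int K^3$, $3(\int K^2)^2+O(\eta^2)$ and $O(\eta)$. Hence
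$$\mu_n(\theta_0)-A_n(\theta_0)=\eta^2\Big(\tfrac{11}4\Big(\int K^2\Big)^2-\int K^3\Big)\int w+O(\eta^4).$$
Since $\int K^2=3/5$ and $\int K^3=27/70$, the bracket equals $423/700$. As $h^{-1/2}\eta^2=(ah^{3/2})^{-1}$, the claim follows from Theorem \ref{thm:main} and \eqref{eq:Adagger}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:feedback}]
We have $J_s=1-h^{1/2}\psi(\zeta_s)+O(1/a)$ and $|J_s-1|\leq h^{1/4}$. This gives (A3), then (A4) by Remark \ref{rem:mle}, and $B_n(\theta_0)\to B$ by Lemma \ref{lem:B}. The family $\zeta$ is a local integral, so its moments are bounded and $\|J-1\|_\rho=O_P(h^{1/2})$.

Steps 1 and 2 in the proof of Theorem \ref{thm:main} only use forecast errors of size $O_P(h^{1/2})$. So \eqref{eq:reduced} holds, and
$$ah^{1/2}T_n-h^{-1/2}\mu_n(\theta_0)=Q_n(w\bar J^{-2})+o_P(1).$$
By Taylor's theorem and the moment bounds for $\zeta$,
$$\sup_{t\in\IT}\IE\Big|h^{-1/2}(\bar J_t^{-2}-1)-2\int K(v)\zeta_{t+hv}^2dv\Big|^2\to0 .$$
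Also $\kappa_t^{(2)}=\int K^2+O(h^{1/4})$. With $P(x_1,x_2):=x_1^2(x_2^2-\int K^2)$, the Cauchy-Schwarz inequality gives
$$Q_n(w\bar J^{-2})=Q_n(w)+2\int K(v)\int_\IT w(t)P(\zeta_{t+hv},\xi_t)dt\,dv+o_P(1).$$
Theorem \ref{thm:quad} shows that $Q_n(w)\overset{d}{\to}N(0,B)$.

For $|v|<1$, the pair $(\zeta_{t+hv},\xi_t)$ is a local integral with lag $3h$. Uniformly in $t$ and $v$, its cumulants are within $O(h^{1/4}+\eta)$ of those of a centred Gaussian vector with variances $1$ and $\int K^2$ and covariance $\varrho(v)$. The expectation of $P$ under this Gaussian law is $2\varrho(v)^2$. Expand $P$ by \eqref{eq:appell}, and replace all coefficients by their non-random Gaussian values, at a cost of $o(1)$ in mean. The first bound of Proposition \ref{prop:key} disposes of the terms with $\beta\neq0$. So
$$\int_\IT w(t)P(\zeta_{t+hv},\xi_t)dt\to2\varrho(v)^2\int w$$
in mean, uniformly in $v$. This proves the limit law. Its mean is positive because $\varrho>0$ on $(0,1)$. Finally, \eqref{eq:quantile} and the Lipschitz bounds of Step 4 remain valid, which gives the statement on the bootstrap.
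\end{proof}

\subsection{Useful Results}
The first result is the Dol\'eans-Dade formula \cite[Theorem I.4.61]{JS03} for the local martingale $\sum_u\int(e^{\phi_u}-1)dM_u$.

\begin{lemma}
\label{lem:DD}
For bounded predictable $\phi_u$, the process
$$s\mapsto\exp\Big(\sum_u\int_0^s\phi_u\,dN_u-\sum_u\int_0^s(e^{\phi_u}-1)\lambda_u\,dr\Big)$$
is a local martingale.
\end{lemma}

The second is Rebolledo's theorem at a single time point \cite[Theorem II.5.1]{ABGK93}.

\begin{theorem}
\label{thm:Reb}
Let $\phi_u=\phi_{n,u}$ be predictable and locally bounded. Suppose that, for all $\epsilon>0$,
$$\sum_u\int_0^T\phi_u^2\lambda_u\,ds\overset{\IP}{\to}1,\qquad\sum_u\int_0^T\phi_u^2\mathbf{1}(|\phi_u|>\epsilon)\lambda_u\,ds\overset{\IP}{\to}0 .$$
Then $\sum_u\int_0^T\phi_u\,dM_u\overset{d}{\to}N(0,1)$.
\end{theorem}

\end{document}
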